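\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bfseries Expected volumes of random beta-polytopes\\
by a one-variable substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be an independent sample from a beta or beta$'$
distribution on $\RR^d$. Kabluchko, Temesvari and Th\"ale determined the
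expected volume of its convex hull, of its symmetric convex hull, and of its
convex hull with the origin. We give a short elementary proof of their
formulae. It rests on the invariance of the measure $h\dd h$ under the
substitution $h^2\mapsto h^2+t^2$, and it needs no Blaschke--Petkantschin
formula, no moment formulae of Miles, no change of dimension and no analytic
continuation. The proof works for every rotationally invariant density with a
finite first moment. It shows that the expected volume of the convex hull is
the volume of the unit ball times the expected product of the $d$ largest
among the first coordinates of the points. For completeness, we also derive
the expected intrinsic volumes and facet functionals.

\bigskip\noindent
\textbf{Keywords.} Beta distribution, beta$'$ distribution, expected volume,
order statistics, random determinant, random polytope.\\
\textbf{MSC 2020.} 52A22, 60D05.
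\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $d\geq1$ and $n\geq d+1$. We consider independent random points
$X_1,\ldots,X_n$ in $\RR^d$ with a common distribution that is rotationally
invariant, by which we mean invariant under all orthogonal maps. The two main
examples are
\begin{itemize}
\item[(a)] the beta density
$f_{d,\beta}(x)=c_{d,\beta}(1-\|x\|^2)^\beta\ind\{\|x\|<1\}$, with $\beta>-1$,
\item[(b)] the beta$'$ density
$\tilde f_{d,\beta}(x)=\tilde c_{d,\beta}(1+\|x\|^2)^{-\beta}$, with
$\beta>d/2$,
\end{itemize}
where
\begin{equation}\label{eq:c}
c_{d,\beta}=\frac{\Gamma(\frac d2+\beta+1)}{\pi^{d/2}\,\Gamma(\beta+1)},
\qquad
\tilde c_{d,\beta}=\frac{\Gamma(\beta)}{\pi^{d/2}\,\Gamma(\beta-\frac d2)}.
\end{equation}
With square brackets standing for the convex hull, put
\[
P_{n,d}=[X_1,\ldots,X_n],\qquad
S_{n,d}=[\pm X_1,\ldots,\pm X_n],\qquad
Q_{n,d}=[0,X_1,\ldots,X_n].
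\]
We add a superscript $\beta$ in case (a), and also a tilde in case (b). The
volume of the unit ball $\BB^k$ is $\kappa_k$, with $\kappa_0=1$, and
$s_+=\max\{s,0\}$.

The main result of Kabluchko, Temesvari and Th\"ale
\cite[Theorems 2.1 and 2.2]{KTT} expresses the expected volumes of these
polytopes, in cases (a) and (b), as one-dimensional integrals. Our aim is to
give a simpler proof. We deduce all six formulae from one identity. If $\eta$
is the distance from the origin to the hyperplane through $X_1,\ldots,X_d$,
and $\xi_1$ is the first coordinate of $X_1$, then
\begin{equation}\label{eq:key}
\EE\big(\Vol_d([0,X_1,\ldots,X_d])\,\ind\{\eta>t\}\big)
=\kappa_d\,\big(\EE(\xi_1\ind\{\xi_1>t\})\big)^d,\qquad t\geq0.
\end{equation}
For $t=0$ this follows from the base-times-height formula. The general case
reduces to $t=0$ when the hyperplane is slid along its normal from distance
$\eta$ to distance $\sqrt{\eta^2-t^2}$.

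Mean values of random convex hulls have been computed by summing over
potential facets since the papers of R\'enyi and Sulanke \cite{RS} and Efron
\cite{Efron}. For rotationally invariant models we refer to Buchta, M\"uller
and Tichy \cite{BMT} and to Affentranger \cite{Aff}. The proof in \cite{KTT}
first evaluates a facet functional by the affine Blaschke--Petkantschin
formula. It then realizes the polytope as a projection from $\RR^{d+1}$,
applies Kubota's formula, obtains the constants from the simplex moments of
Miles \cite{Miles} and the duplication formula, and reaches the range
$-1<\beta\leq-\frac12$ by analytic continuation. Moseeva \cite{Moseeva}
extended this proof to points with different parameters. Kabluchko and
Steigenberger \cite{KS} treated that case within their theory of beta cones;
for a survey see \cite[Chapter 8]{KST}.

The shortest earlier route known to us, and the one closest to ours, is
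sketched in \cite[Remark 2.12]{KTT}. It decomposes the polytope into signed
pyramids over its facets, and we use the same classical decomposition. There,
the contribution of a pyramid is found from the Blaschke--Petkantschin formula
and a moment of a random simplex in each hyperplane section, and the result is
then integrated by parts. Identity \eqref{eq:key} replaces all of these steps.
Its case $t=0$ is known, being the rotationally invariant case of Vitale's
theorem on random determinants \cite{Vitale}. For beta and beta$'$ points, the
dependence on $t$ could also be extracted from the canonical decomposition of
Ruben and Miles \cite{RM}, see \cite[Section 3.3]{KTZ}, but this again rests
on the Blaschke--Petkantschin formula. To the best of our knowledge, the
sliding argument, identity \eqref{eq:key} in its general form, and
Corollary~\ref{cor:order} below are new. None of the results just cited is
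assumed in our proofs.

The results are stated in Section~\ref{sec:main} and illustrated in
Section~\ref{sec:special}. The whole proof of the volume formulae is contained
in Sections~\ref{sec:aux} and~\ref{sec:volumes}. Section~\ref{sec:further},
on which that proof does not depend, treats intrinsic volumes and facet
functionals.

\section{Main results}\label{sec:main}

\subsection{Expected volumes and intrinsic volumes}

Throughout, $\xi_i$ is the first coordinate of $X_i$ and $F$ is its
distribution function. We shall see that $F$ has density
$f_{1,\beta+\frac{d-1}2}$ in case (a) and $\tilde f_{1,\beta-\frac{d-1}2}$ in
case (b). The following two theorems are those of \cite{KTT}.

\begin{theorem}\label{thm:beta}
In the beta case, for every $\beta>-1$,
\begin{align*}
\EE\Vol_d(P_{n,d}^\beta)&=A\int_{-1}^1(1-h^2)^qF(h)^{n-d-1}\dd h,\\
\EE\Vol_d(S_{n,d}^\beta)&=2^{d+1}A\int_0^1(1-h^2)^q
 \big(F(h)-F(-h)\big)^{n-d-1}\dd h,\\
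\EE\Vol_d(Q_{n,d}^\beta)&=D+A\int_0^1(1-h^2)^qF(h)^{n-d-1}\dd h,
\end{align*}
where $q=(d+1)(\beta-\frac12)+\frac d2(d+3)$ and
\[
A=\frac{(d+1)\kappa_d}{2^d\pi^{\frac{d+1}2}}\binom n{d+1}
 \Big(\beta+\frac{d+1}2\Big)\gamma^{d+1},\quad
D=\frac{\kappa_d}{2^n\pi^{\frac d2}}\binom nd\gamma^d,\quad
\gamma=\frac{\Gamma(\beta+\frac{d+2}2)}{\Gamma(\beta+\frac{d+3}2)}.
\]
\end{theorem}

\begin{theorem}\label{thm:prime}
In the beta$'$ case, for every $\beta>\frac{d+1}2$,
\begin{align*}
\EE\Vol_d(\tilde P_{n,d}^\beta)&=\tilde A\int_{-\infty}^\infty
 (1+h^2)^{-\tilde q}F(h)^{n-d-1}\dd h,\\
\EE\Vol_d(\tilde S_{n,d}^\beta)&=2^{d+1}\tilde A\int_0^\infty
 (1+h^2)^{-\tilde q}\big(F(h)-F(-h)\big)^{n-d-1}\dd h,\\
\EE\Vol_d(\tilde Q_{n,d}^\beta)&=\tilde D+\tilde A\int_0^\infty
 (1+h^2)^{-\tilde q}F(h)^{n-d-1}\dd h,
\end{align*}
where $\tilde q=(d+1)(\beta+\frac12)-\frac d2(d+3)$ and
\[
\tilde A=\frac{(d+1)\kappa_d}{2^d\pi^{\frac{d+1}2}}\binom n{d+1}
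 \Big(\beta-\frac{d+1}2\Big)\tilde\gamma^{d+1},\quad
\tilde D=\frac{\kappa_d}{2^n\pi^{\frac d2}}\binom nd\tilde\gamma^d,\quad
\tilde\gamma=\frac{\Gamma(\beta-\frac{d+1}2)}{\Gamma(\beta-\frac d2)}.
\]
\end{theorem}

\begin{remark}
The arXiv text of \cite{KTT} has $\tilde\gamma^{d+1}$ in the constant
$\tilde D$. This is a misprint: the proof below shows that the exponent is
$d$, as in the beta case.
\end{remark}

It takes no more work to treat an arbitrary rotationally invariant density.

\begin{theorem}\label{thm:general}
Suppose that $X_1$ has a density of the form $p(\|x\|^2)$ and that
$\EE\|X_1\|<\infty$. Let $f$ be the density of $\xi_1$, and put
\[
g(h)=\int_h^\infty sf(s)\dd s,\qquad B=(d+1)\kappa_d\binom n{d+1}.
\]
Then
\begin{align*}
\EE\Vol_d(P_{n,d})&=B\int_{-\infty}^\infty g(h)^df(h)F(h)^{n-d-1}\dd h,\\
\EE\Vol_d(S_{n,d})&=2^{d+1}B\int_0^\infty g(h)^df(h)
 \big(F(h)-F(-h)\big)^{n-d-1}\dd h,\\
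\EE\Vol_d(Q_{n,d})&=\frac{\kappa_d}{2^{n-d}}\binom nd g(0)^d
 +B\int_0^\infty g(h)^df(h)F(h)^{n-d-1}\dd h.
\end{align*}
\end{theorem}

These integrals have a probabilistic meaning. Let $\Pi_k(s_1,\ldots,s_n)$ be
the product of the $k$ largest of the real numbers $s_1,\ldots,s_n$, counted
with multiplicity. We write $V_k$ for the $k$th intrinsic volume and recall
that $V_k(\BB^d)=\binom dk\kappa_d/\kappa_{d-k}$.

\begin{corollary}\label{cor:order}
For every rotationally invariant distribution with $\EE\|X_1\|<\infty$, with
or without a density, and every $k\in\{1,\ldots,d\}$,
\begin{align*}
\EE V_k(P_{n,d})&=V_k(\BB^d)\,\EE\,\Pi_k(\xi_1,\ldots,\xi_n),\\
\EE V_k(S_{n,d})&=V_k(\BB^d)\,\EE\,\Pi_k(|\xi_1|,\ldots,|\xi_n|),\\
\EE V_k(Q_{n,d})&=V_k(\BB^d)\,\EE\,\Pi_k((\xi_1)_+,\ldots,(\xi_n)_+).
\end{align*}
\end{corollary}

The densities $f_{d,\beta}$ and $f_{k,\beta+\frac{d-k}2}$ have the same
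one-dimensional marginal, and so do $\tilde f_{d,\beta}$ and
$\tilde f_{k,\beta-\frac{d-k}2}$. Hence the corollary contains the reduction
of intrinsic volumes to volumes in \cite[Proposition 2.3]{KTT}.

\subsection{Expectation of the $T$-functional}

For $a,b\geq0$ and a $d$-dimensional polytope $K$, let
\[
T_{a,b}(K)=\sum_{G\text{ facet of }K}
 \operatorname{dist}(0,\operatorname{aff}G)^a\,\Vol_{d-1}(G)^b,
\]
with $0^0=1$. In particular, $T_{0,0}$ counts the facets. We also reprove
\cite[Theorems 2.11 and 2.13]{KTT}, although they are no longer needed for the
volumes. To state them together, put
\begin{align*}
c_k&=c_{k,\beta},&
r(h)&=(1-h^2)^{d\beta+\frac{d-1}2(d+b+1)}\ind\{|h|<1\}&&\text{in case (a)},\\
c_k&=\tilde c_{k,\beta},&
r(h)&=(1+h^2)^{-d\beta+\frac{d-1}2(d+b+1)}&&\text{in case (b)}.
\end{align*}
Let $Y_1,\ldots,Y_d$ be independent points in $\RR^{d-1}$ with density
$f_{d-1,\beta}$ or $\tilde f_{d-1,\beta}$, respectively. Put
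$\Delta_{d-1}=\Vol_{d-1}([Y_1,\ldots,Y_d])$ and
$\nabla_{d-1}=|\det(Y_1,\ldots,Y_{d-1})|$, both being $1$ if $d=1$.

\begin{theorem}\label{thm:T}
In cases {\rm(a)} and {\rm(b)}, the following identities hold in $[0,\infty]$:
\begin{align*}
\EE T_{a,b}(P_{n,d})&=C\int_{-\infty}^\infty|h|^ar(h)F(h)^{n-d}\dd h,\\
\EE T_{a,b}(S_{n,d})&=2^dC\int_0^\infty h^ar(h)\big(F(h)-F(-h)\big)^{n-d}\dd h,\\
\EE T_{a,b}(Q_{n,d})&=C_0+C\int_0^\infty h^ar(h)F(h)^{n-d}\dd h.
\end{align*}
Here $C=\binom nd d!\,\kappa_d\,(c_d/c_{d-1})^d\,\EE(\Delta_{d-1}^{b+1})$,
while $C_0=0$ for $a>0$ and
\[
C_0=\binom n{d-1}\frac{d\kappa_d\,\EE(\nabla_{d-1}^{b+1})}{2^{n-d+1}((d-1)!)^b}
 \Big(\frac{c_d}{c_{d-1}}\Big)^{d-1}\qquad\text{for }a=0.
\]
\end{theorem}

\section{Special cases}\label{sec:special}

\subsection{Uniform distribution on the sphere}

For uniform points on the unit sphere in $\RR^3$, the variables $|\xi_i|$ are
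uniform on $[0,1]$. The three largest of them are jointly distributed as
$U_n$, $U_nU_{n-1}$ and $U_nU_{n-1}U_{n-2}$, where the $U_j$ are independent
with densities $js^{j-1}$ on $[0,1]$. Corollary~\ref{cor:order} gives
\[
\EE\Vol_3(S_{n,3})=\frac{4\pi}3\cdot\frac n{n+3}\cdot\frac{n-1}{n+1}
\cdot\frac{n-2}{n-1}=\frac{4\pi}3\,\frac{n(n-2)}{(n+1)(n+3)},
\]
in agreement with \cite[Section 3.2]{KTT}.

\subsection{Gaussian distribution}

For standard Gaussian points, $f$ is the standard normal density and $g=f$.
Theorem~\ref{thm:general} then gives Efron's formula \cite{Efron},
\[
\EE\Vol_d(P_{n,d})=B\int_{-\infty}^\infty f(h)^{d+1}F(h)^{n-d-1}\dd h,
\]
as well as its analogues for $S_{n,d}$ and $Q_{n,d}$ due to Kabluchko and
Zaporozhets \cite{KZ}. The latter paper describes a different link with order
statistics, through the maximum of a Gaussian sample on the event that its
largest values nearly coincide.

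\section{Auxiliary results}\label{sec:aux}

For $x=(x_1,\ldots,x_d)\in(\RR^d)^d$, let $\eta(x)$ be the distance from the
origin to the affine hull of $x_1,\ldots,x_d$, and put
\[
\Delta(x)=\Vol_{d-1}([x_1,\ldots,x_d]),\qquad
\Lambda(x)=\Vol_d([0,x_1,\ldots,x_d])=\tfrac1d\,\eta(x)\Delta(x).
\]
We write $X=(X_1,\ldots,X_d)$, and $e$ for the first standard basis vector.

\subsection{The mean volume of a pyramid}

The first lemma is classical, compare \cite{Miles,Vitale}. We include its
proof.

\begin{lemma}\label{lem:det}
Let $\rho:\RR^d\to[0,\infty)$ be measurable and rotationally invariant, with
$m=\int\langle y,e\rangle_+\,\rho(y)\dd y<\infty$. Then
\[
\int_{(\RR^d)^d}\Lambda(x)\prod_{i=1}^d\rho(x_i)\dd x=\kappa_dm^d.
\]
\end{lemma}

\begin{proof}
Let $\pi_L$ be the orthogonal projection onto a linear subspace $L$ of
dimension $k\geq1$. The integral of $\langle y,u\rangle_+$ over the unit
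vectors $u\in L$ equals $\kappa_{k-1}\|\pi_Ly\|$, because a half-sphere in $L$
projects onto a $(k-1)$-dimensional unit ball. The unit sphere of $L$ has
measure $k\kappa_k$, so integration against $\rho$ gives
\[
\int_{\RR^d}\|\pi_Ly\|\,\rho(y)\dd y=\frac{k\kappa_k}{\kappa_{k-1}}\,m.
\]
By the base-times-height formula, $d!\,\Lambda(x)=\prod_{j=1}^d\|\pi_{L_j}x_j\|$,
where $L_j=\{x_1,\ldots,x_{j-1}\}^\perp$ has dimension $d-j+1$ for almost all
$x$. Integrating over $x_d,x_{d-1},\ldots,x_1$, in this order, we obtain
$\prod_{k=1}^d(k\kappa_km/\kappa_{k-1})=d!\,\kappa_dm^d$.
\end{proof}

\subsection{Sliding the base of a pyramid}

We now prove \eqref{eq:key}.

\begin{lemma}\label{lem:slide}
Under the assumptions of Theorem~\ref{thm:general}, for every $t\geq0$,
\[
\EE\big(\Lambda(X)\ind\{\eta(X)>t\}\big)=\kappa_d\,g(t)^d.
\]
\end{lemma}

\begin{proof}
For every measurable $\psi\geq0$,
\begin{equation}\label{eq:onedim}
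\int_{|h|>t}|h|\,\psi(h^2)\dd h=\int_\RR|h|\,\psi(h^2+t^2)\dd h,
\end{equation}
since both sides equal $\int_{t^2}^\infty\psi(s)\dd s$.

Put $z_i=x_i-x_d$, so that $z_d=0$. The substitution
$x\mapsto(z_1,\ldots,z_{d-1},x_d)$ preserves Lebesgue measure. Almost every
$z=(z_1,\ldots,z_{d-1})$ spans a linear hyperplane $L$. For such a fixed $z$,
choose a unit normal $u$ of $L$ and write $x_d=w+hu$ with $w\in L$ and
$h\in\RR$. Then $\dd x=\dd h\dd w\dd z$, the quantity $\Delta=\Delta(x)$
depends only on $z$, and
\begin{equation}\label{eq:coords}
\eta(x)=|h|,\qquad \Lambda(x)=\tfrac1d\,|h|\,\Delta,\qquad
\|x_i\|^2=\|z_i+w\|^2+h^2.
\end{equation}
(For $d=1$ the only variable is $h$, and $\Delta=1$.) Apply
\eqref{eq:onedim} to the integral over $h$, with
$\psi(s)=\prod_ip(\|z_i+w\|^2+s)$. This gives
\[
\int_{\{\eta>t\}}\Lambda(x)\prod_{i=1}^dp(\|x_i\|^2)\dd x
=\int_{(\RR^d)^d}\Lambda(x)\prod_{i=1}^dp(\|x_i\|^2+t^2)\dd x.
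\]
By Lemma~\ref{lem:det}, the right-hand side is $\kappa_dm^d$, where
\[
m=\frac12\int_{\RR^d}|\langle y,e\rangle|\,p(\|y\|^2+t^2)\dd y
=\frac12\int_{|\langle y,e\rangle|>t}|\langle y,e\rangle|\,p(\|y\|^2)\dd y
=g(t).
\]
The middle equality is \eqref{eq:onedim} again, applied to the first
coordinate of $y$.
\end{proof}

\section{Expected volumes: Proof of Theorems~\ref{thm:beta},
\ref{thm:prime} and~\ref{thm:general}}\label{sec:volumes}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The volume of a $d$-dimensional polytope is the sum of the signed volumes of
the pyramids with apex $0$ over its facets. The sign is positive if the
polytope and the origin lie on the same side of the facet, and negative
otherwise. (This is the divergence theorem for the vector field
$y\mapsto y/d$.) Facets containing $0$ contribute nothing. Almost surely,
every other facet of $P_{n,d}$ or $Q_{n,d}$ is spanned by exactly $d$ of the
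points $X_i$. Since $0$ is an interior point of $S_{n,d}$, every facet of
$S_{n,d}$ is spanned by exactly $d$ points $\pm X_i$ with distinct indices.

Condition on $X$, let $H$ be the hyperplane through $X_1,\ldots,X_d$, and let
$h=\eta(X)$. Each of the other $n-d$ points lies on the same side of $H$ as
the origin with probability $F(h)$, on the other side with probability
$F(-h)$, and between $H$ and $-H$ with probability $F(h)-F(-h)$. The simplex
$[X_1,\ldots,X_d]$ is a facet of $P_{n,d}$ precisely when all these points lie
on one side of $H$, a facet of $Q_{n,d}$ when they all lie on the side of the
origin, and a facet of $S_{n,d}$ when they all lie between $H$ and $-H$. There
are $\binom nd$ choices of indices and, for $S_{n,d}$, also $2^d$ choices of
signs. By symmetry, the three expected volumes are therefore equal to
$\binom nd\EE\big(\Lambda(X)W(\eta(X))\big)$, with $W$ given by
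\begin{equation}\label{eq:W}
\begin{aligned}
W_P(h)&=F(h)^{n-d}-F(-h)^{n-d},\\
W_S(h)&=2^d\big(F(h)-F(-h)\big)^{n-d},\\
W_Q(h)&=F(h)^{n-d},
\end{aligned}
\end{equation}
respectively. All terms are integrable, because
$\EE\Lambda(X)=\kappa_dg(0)^d<\infty$.

Each $W$ is non-decreasing and absolutely continuous on $[0,\infty)$. Writing
$W(h)=W(0)+\int_0^\infty\ind\{h>t\}W'(t)\dd t$, we obtain from Tonelli's
theorem and Lemma~\ref{lem:slide} that the expected volume equals
\[
\kappa_d\binom nd\Big(W(0)\,g(0)^d+\int_0^\infty g(t)^d\,W'(t)\dd t\Big).
\]
Now insert \eqref{eq:W}, noting that $W_P(0)=W_S(0)=0$, $W_Q(0)=2^{d-n}$ and
$\kappa_d\binom nd(n-d)=B$. This gives the three formulae. In the case of
$P_{n,d}$, the second term of $W_P$ supplies the integral over $(-\infty,0)$,
since $f$ and $g$ are even.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:beta} and~\ref{thm:prime}]
We only have to compute $f$ and $g$. In the beta case, put
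$\alpha=\beta+\frac{d+1}2>0$. Rescaling $y$ by $\sqrt{1-h^2}$ in
$f(h)=\int_{\RR^{d-1}}p(h^2+\|y\|^2)\dd y$ shows that $f$ is proportional to
$(1-h^2)^{\alpha-1}$ on $(-1,1)$. By \eqref{eq:c}, the normalizing constant is
$c_{1,\alpha-1}=\alpha\gamma/\sqrt\pi$. Thus, for $|h|<1$,
\[
f(h)=\frac{\alpha\gamma}{\sqrt\pi}(1-h^2)^{\alpha-1},\qquad
g(h)=\frac{\gamma}{2\sqrt\pi}(1-h^2)^{\alpha},
\]
and both functions vanish elsewhere. Since $(d+1)\alpha-1=q$, we have
\[
B\,g(h)^df(h)=A(1-h^2)^q,\qquad \frac{\kappa_d}{2^{n-d}}\binom ndg(0)^d=D,
\]
and Theorem~\ref{thm:beta} follows from Theorem~\ref{thm:general}.

In the beta$'$ case, put $\alpha=\beta-\frac{d+1}2>0$. Rescaling by
$\sqrt{1+h^2}$ and using $\tilde c_{1,\alpha+1}=\alpha\tilde\gamma/\sqrt\pi$,
we find
\[
f(h)=\frac{\alpha\tilde\gamma}{\sqrt\pi}(1+h^2)^{-\alpha-1},\qquad
g(h)=\frac{\tilde\gamma}{2\sqrt\pi}(1+h^2)^{-\alpha}.
\]
In particular, $\EE\|X_1\|\leq d\,\EE|\xi_1|=2d\,g(0)<\infty$. Since
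$(d+1)\alpha+1=\tilde q$, we have $B\,g(h)^df(h)=\tilde A(1+h^2)^{-\tilde q}$
and $2^{d-n}\kappa_d\binom ndg(0)^d=\tilde D$. This proves
Theorem~\ref{thm:prime}.
\end{proof}

\section{Intrinsic volumes and facets: Proof of Corollary~\ref{cor:order}
and Theorem~\ref{thm:T}}\label{sec:further}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Assume first that $k=d$ and that $X_1$ has a density. Let $M=\max_{j>d}\xi_j$
and $M'=\max_{j>d}|\xi_j|$. Ties have probability zero, so
\[
\EE\,\Pi_d(\xi_1,\ldots,\xi_n)
=\binom nd\EE\prod_{i=1}^d\xi_i\ind\{\xi_i>M\}=\binom nd\EE\big(g(M)^d\big).
\]
In the same way, the absolute values give $2^d\binom nd\EE(g(M')^d)$ and the
positive parts give $\binom nd\EE(g(M_+)^d)$. The distribution function of $M$
is $F^{n-d}$, and that of $M'$ is $(F(h)-F(-h))^{n-d}$ for $h\geq0$. After
multiplication by $\kappa_d$, these three expectations are therefore the three
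expressions in Theorem~\ref{thm:general}.

If there is no density, apply this to $X_i+N_i/\ell$, with independent
standard Gaussian vectors $N_i$, and let $\ell\to\infty$ through the positive
integers. The volumes and the products $\Pi_d$ are continuous functions of the
points. In absolute value they are bounded by the integrable variable
$2^d\sum_{|I|=d}\prod_{i\in I}(\|X_i\|+\|N_i\|)$; for the volumes, this
follows from the decomposition into pyramids. Hence dominated convergence
applies.

For $k<d$ we use Kubota's formula \cite[Equations (6.11) and (5.5)]{SW}, which
may serve as the definition of $V_k$. It says that $V_k(K)/V_k(\BB^d)$ is the
mean of $\Vol_k(\pi_LK)/\kappa_k$ over a uniformly distributed $k$-dimensional
linear subspace $L$. For fixed $L$, the points $\pi_LX_i$ are rotationally
invariant in $L$, and their one-dimensional marginal is the law of $\xi_1$. It
remains to apply the case already proved inside $L$.
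\end{proof}

The constants in Theorem~\ref{thm:T} are expressed through points in
$\RR^{d-1}$, so we need to compare integrals in two dimensions. This is done
by the next lemma. It is a known special case of the linear
Blaschke--Petkantschin formula \cite[Theorem 7.2.1]{SW}, and two linear
substitutions suffice to prove it. The remaining steps parallel those in
\cite{KTT}.

\begin{lemma}\label{lem:gram}
For every measurable function $\Psi\geq0$ of a $(d-1)\times(d-1)$ matrix,
\[
\int_{\RR^{d\times(d-1)}}\Psi(Z^\top Z)\dd Z
=\frac{d\kappa_d}2\int_{\RR^{(d-1)\times(d-1)}}\Psi(Y^\top Y)\,|\det Y|\dd Y.
\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Otherwise, let $U$ consist of the first $d-1$ rows
of $Z$, and write the last row as $v^\top U$ with $v\in\RR^{d-1}$. For
invertible $U$ this substitution has Jacobian $|\det U|$. Next, for fixed $v$,
put $Y=(I+vv^\top)^{1/2}U$. Then $Z^\top Z=Y^\top Y$. Since
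$\det(I+vv^\top)=1+\|v\|^2$, we also have
$|\det U|\dd U=(1+\|v\|^2)^{-d/2}|\det Y|\dd Y$. Finally, by \eqref{eq:c},
$\int(1+\|v\|^2)^{-d/2}\dd v=1/\tilde c_{d-1,d/2}=d\kappa_d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $\varphi\geq0$ be measurable. In the coordinates \eqref{eq:coords},
\[
\EE\big(\Delta(X)^b\varphi(\eta(X))\big)
=\int_\RR\varphi(|h|)\int_{(\RR^d)^{d-1}}
\Big(\Delta^b\int_L\prod_{i=1}^dp(\|z_i+w\|^2+h^2)\dd w\Big)\dd z\dd h.
\]
For fixed $h$, the bracket depends only on the Gram matrix of
$z_1,\ldots,z_{d-1}$. By Lemma~\ref{lem:gram}, we may take the $z_i$ in
$L=\RR^{d-1}$ if we insert the factor $\frac12d\kappa_d\,(d-1)!\,\Delta$. With
$y_i=z_i+w$, the integral over $z$ becomes
\[
\frac{d!\,\kappa_d}2\int_{(\RR^{d-1})^d}\Delta(y)^{b+1}
\prod_{i=1}^dp(\|y_i\|^2+h^2)\dd y
=\frac{d!\,\kappa_d}2\Big(\frac{c_d}{c_{d-1}}\Big)^d
\EE(\Delta_{d-1}^{b+1})\,r(h).
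\]
Here we rescaled the $y_i$ by $\sqrt{1-h^2}$ in case (a), where both sides
vanish for $|h|\geq1$, and by $\sqrt{1+h^2}$ in case (b). Hence
\[
\binom nd\EE\big(\Delta(X)^b\varphi(\eta(X))\big)
=C\int_0^\infty\varphi(h)\,r(h)\dd h.
\]
By the description of the facets in Section~\ref{sec:volumes}, the choices
\[
\varphi(h)=h^a\big(F(h)^{n-d}+F(-h)^{n-d}\big),\qquad
\varphi(h)=h^aW_S(h),\qquad \varphi(h)=h^aW_Q(h)
\]
account for all facets of $P_{n,d}$, $S_{n,d}$ and $Q_{n,d}$ that do not
contain $0$. They give the three integrals in the theorem.

The facets of $Q_{n,d}$ containing $0$ contribute only if $a=0$. There are
$\binom n{d-1}$ candidates. Given its vertices, each is a facet with
probability $2\cdot2^{-(n-d+1)}$. By Lemma~\ref{lem:gram},
\[
\EE\big(\Vol_{d-1}([0,X_1,\ldots,X_{d-1}])^b\big)
=\frac{d\kappa_d}{2((d-1)!)^b}\Big(\frac{c_d}{c_{d-1}}\Big)^{d-1}
\EE(\nabla_{d-1}^{b+1}).
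\]
The product of these three quantities is $C_0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aff} F.~Affentranger, The convex hull of random points with
spherically symmetric distributions, \emph{Rend. Sem. Mat. Univ. Politec.
Torino} \textbf{49} (1991), 359--383.

\bibitem{BMT} C.~Buchta, J.~M\"uller and R.~F.~Tichy, Stochastical
approximation of convex bodies, \emph{Math. Ann.} \textbf{271} (1985),
225--235.

\bibitem{Efron} B.~Efron, The convex hull of a random set of points,
\emph{Biometrika} \textbf{52} (1965), 331--343.

\bibitem{KS} Z.~Kabluchko and D.~A.~Steigenberger, Beta polytopes and beta
cones: an exactly solvable model in geometric probability, arXiv:2503.22488.

\bibitem{KST} Z.~Kabluchko, D.~A.~Steigenberger and C.~Th\"ale, \emph{Random
Simplices}, Lecture Notes in Mathematics 2383, Springer, Cham, 2026.

\bibitem{KTT} Z.~Kabluchko, D.~Temesvari and C.~Th\"ale, Expected intrinsic
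volumes and facet numbers of random beta-polytopes, \emph{Math. Nachr.}
\textbf{292} (2019), 79--105; arXiv:1707.02253.

\bibitem{KTZ} Z.~Kabluchko, C.~Th\"ale and D.~Zaporozhets, Beta polytopes and
Poisson polyhedra: $f$-vectors and angles, \emph{Adv. Math.} \textbf{374}
(2020), 107333; arXiv:1805.01338.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, Expected volumes of Gaussian
polytopes, external angles, and multiple order statistics, \emph{Trans. Amer.
Math. Soc.} \textbf{372} (2019), 1709--1733; arXiv:1706.08092.

\bibitem{Miles} R.~E.~Miles, Isotropic random simplices, \emph{Adv. in Appl.
Probab.} \textbf{3} (1971), 353--382.

\bibitem{Moseeva} T.~Moseeva, Mixed random beta-polytopes, arXiv:2407.10772.

\bibitem{RS} A.~R\'enyi and R.~Sulanke, \"Uber die konvexe H\"ulle von $n$
zuf\"allig gew\"ahlten Punkten, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{2}
(1963), 75--84.

\bibitem{RM} H.~Ruben and R.~E.~Miles, A canonical decomposition of the
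probability measure of sets of isotropic random points in $\RR^n$, \emph{J.
Multivariate Anal.} \textbf{10} (1980), 1--18.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral
Geometry}, Springer, Berlin, 2008.

\bibitem{Vitale} R.~A.~Vitale, Expected absolute random determinants and
zonoids, \emph{Ann. Appl. Probab.} \textbf{1} (1991), 293--300.

\end{thebibliography}

\end{document}
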